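\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fC}{\mathfrak{C}}
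\newcommand{\OI}{\mathbf{OI}}
\newcommand{\LM}{\mathbf{LM}}
\newcommand{\Ub}{\mathfrak{U}\boldsymbol{\beta}}
\newcommand{\Fct}[1]{\mathbf{Fct}(#1,\K\textrm{-}\mathfrak{Mod})}

\begin{document}
\title{\textbf{Rigidity of Long-Moody functors\\ and exact polynomial degrees}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Souli\'e proved that the Long-Moody functors associated with reliable families of morphisms raise the very strong polynomial degree by one. We determine what happens without reliability. For every coherent family and every functor $F$, we compute the strong degree of $\LM(F)$ and decide whether it is very strong polynomial. We also prove that, up to isomorphism, exactly two coherent families twist the tensor product non-trivially. The main tool is a rigidity theorem for free groups, which applies beyond braid groups: a Long-Moody functor built from a chain of free factors raises all very strong degrees by $k$ as soon as it does so on the constant functor.
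\end{abstract}

\section*{Introduction}

The construction of Long and Moody \cite{Long} turns a representation of the braid group $\B_{n+1}$ into a representation of $\B_n$. In \cite{S1}, Souli\'e made it into an endofunctor $\LM$ of $\Fct{\Ub}$, where $\Ub$ is Quillen's bracket construction on the braid groupoid. This endofunctor depends on morphisms $a_n:\B_n\to Aut(\F_n)$ and $\varsigma_n:\F_n\to\B_{n+1}$, and it is defined whenever they form a \emph{coherent} family. The main theorem of \cite{S1} concerns the coherent families which are moreover \emph{reliable}: for those, $\LM$ sends a very strong polynomial functor of degree $d$ to one of degree $d+1$. Such functors are coefficient systems for the homological stability theorems of Randal-Williams and Wahl \cite{RWW}.

Let $\deg$ denote the strong degree, which goes back to Djament and Vespa \cite{DV}, and let $\tau_j$ denote translation by $j$. For reliable families, \cite[Section 4.3]{S1} also gives $\deg\LM(F)\le\deg F+1$, with equality when $\deg\tau_2F=\deg F$. The construction was extended in \cite{S2} to other families of groups, such as mapping class groups, the groups $\F_n$ being replaced by the values of a functor $\A$. By \cite[Theorem B]{S2}, the very strong and the weak degrees again increase by one, provided that the groups $\A(n)$ are free and come with decompositions $H^{*n}*H_0$ compatible with the morphisms and the braiding. In both papers, the proof rests on a decomposition which is part of the hypotheses.

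Our first result replaces these hypotheses by a necessary and sufficient condition. We call a Long-Moody system $(\A,\varsigma)$ \emph{split} if each group $\A(n)$ is free, of any rank, and embeds in $\A(n+1)$ as a free factor (Definition \ref{def:system}). Every coherent family is split. The image $\LM(\K)$ of the constant functor is simply $H_1(\A;\K)$.

\begin{thmA}[Theorem \ref{thm:A}]
Let $\LM$ be the functor associated with a split Long-Moody system, and let $k\in\N$. Then $\LM$ sends every very strong polynomial functor of degree $d$ to a very strong polynomial functor of degree $d+k$, for all $d$, if and only if $\LM(\K)$ is very strong polynomial of degree $k$. This condition depends neither on $\K$ nor on $\varsigma$. When it holds,
\[
\deg\LM(F)=k+\deg\tau_{k+1}F
\]
for every functor $F$ such that $\tau_{k+1}F\neq0$.
\end{thmA}

The free factor hypothesis cannot be dropped, even for braid groups (Example \ref{ex:nonsplit}).

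We then treat all the coherent families of \cite{S1}. Let $\nu$ be the exponent sum of the generator $g_1$ in the word $a_2(\sigma_1)(g_2)$. We say that the family is of \emph{type I} if $\nu\ne0$, of \emph{type II} if $\nu=0$ and some $a_n$ is non-trivial, and of \emph{type III} if all the $a_n$ are trivial. All three types occur.

\begin{thmB}[Theorem \ref{thm:B}]
A coherent family is isomorphic to a reliable one if and only if it is of type I. Up to isomorphism, there are exactly two coherent families for which some $\varsigma_n$ is non-trivial. Both are reliable, and they are given, for $h\in\{1,2\}$, by
\[
a_n(\sigma_i)(g_{i+1})=g_{i+1}^{-h}g_ig_{i+1}^{h},\qquad
\varsigma_n(g_i)=\sigma_i\cdots\sigma_2\,\sigma_1^{2/h}\,\sigma_2^{-1}\cdots\sigma_i^{-1}.
\]
\end{thmB}

The case $h=1$ is the original construction. In particular, the reliability hypothesis of \cite[Theorem B]{S1} can be deleted as soon as $\varsigma$ is non-trivial. The next result makes no assumption on the coherent family or on the functor.

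\begin{thmC}[Theorem \ref{thm:C}]
Let $\LM$ be associated with a coherent family, let $F$ be any object of $\Fct{\Ub}$, and let $e=\deg\tau_2F$.
\begin{itemize}
\item In type I, $\deg\LM(F)=e+1$, and $\LM(F)$ is very strong polynomial if and only if $\tau_2F$ is.
\item In type II, $\deg\LM(F)$ is $e+1$ or $e+2$, according to an explicit linear condition in $F(e+3)$. The functor $\LM(F)$ is very strong polynomial if and only if $\tau_1F$, with its value at $0$ replaced by zero, is.
\item In type III, $\deg\LM(F)=\sup\{n\ge1\mid F(n+1)\neq0\}$, and $\LM(F)$ is very strong polynomial only when it is zero.
\end{itemize}
\end{thmC}

The method is to forget the group actions and to keep only the action of the category $\OI$ of finite ordered sets and increasing injections, which suffices to detect polynomiality. We prove that a split $\OI$-group whose first homology is a free $\OI$-module is itself freely generated (Theorem \ref{thm:rigid}). Thus the decomposition which was assumed in \cite{S1,S2} is forced by homology.

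Several ideas come from elsewhere. The passage from braid group actions to semi-cosimplicial objects is studied by Evans, Gohm and K\"ostler \cite{EGK}, and the translation and difference functors of $\OI$-modules by Gan and Li \cite{GL}. Lemma \ref{lem:exchange} adapts the classical proof that an indiscernible sequence in a stable theory is an indiscernible set \cite{Shelah}. Realizing a finite group of automorphisms of a free group on a graph is also a classical technique (see \cite{Culler}). Finally, the local actions of $\B_n$ on $\F_n$ introduced by Wada \cite{Wada} were classified by Ito \cite{Ito}. Coherent families need not be local, and we do not use that classification.

Section \ref{sec:poly} contains the framework and the facts we need on $\OI$-modules. Section \ref{sec:rigid} proves the rigidity theorem, from which Section \ref{sec:LM} deduces Theorem A. Theorems B and C are proved in Sections \ref{sec:coherent} and \ref{sec:degrees} respectively.

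\begin{notation}
Throughout, $\K$ is a non-zero commutative ring, $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. We write $\Fct{\fC}$ for the category of functors from $\fC$ to $\K$-modules, and $\K$ for the constant functor. Tensor products of functors are taken objectwise. The free group $\F_n$ has basis $g_1,\ldots,g_n$, and $\sigma_1,\ldots,\sigma_{n-1}$ are the Artin generators of $\B_n$. Braids and permutations are composed from right to left.
\end{notation}

\tableofcontents

\section{Polynomial functors and the category $\OI$}\label{sec:poly}

This section recalls strong and very strong polynomiality, and explains how they are read off from the underlying $\OI$-module.

\subsection{The source categories}

We fix a small strict monoidal category $(\mathfrak M,\natural,0)$ whose unit is initial, and we write $\iota_X:0\to X$ for the unique morphism. We assume that $\mathfrak M$ is pre-braided \cite[Definition 1.5]{RWW}. The only consequence we use is that each object $X$ has an automorphism $b_{X,X}$ of $X\natural X$ satisfying
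\begin{equation}\label{eq:prebraid}
b_{X,X}\circ(id_X\natural\iota_X)=\iota_X\natural id_X .
\end{equation}
We fix two objects $X$ and $O$. Let $\fC$ be the category with set of objects $\N$ and
\[
Hom_{\fC}(n,n')=Hom_{\mathfrak M}(X^{\natural n}\natural O,\,X^{\natural n'}\natural O).
\]
The functor $X\natural-$ induces an endofunctor of $\fC$, written $n\mapsto n+1$ and $f\mapsto id_1\natural f$.

\begin{example}
The category $\Ub$ has set of objects $\N$, and $Hom_{\Ub}(n,n')$ is the set of cosets $\B_{n'}/(\B_{n'-n}\natural id_n)$ for $n\le n'$. It is pre-braided with $b_{1,1}=\sigma_1$ (see \cite[Section 1.1]{S1}). Taking $\mathfrak M=\Ub$, $X=1$ and $O=0$ gives $\fC=\Ub$. Other bracket constructions give the categories associated with mapping class groups and surface braid groups in \cite{RWW,S2}.
\end{example}

Let $\OI$ be the category whose objects are the natural numbers and whose morphisms $m\to n$ are the increasing injections $[m]\to[n]$. There is a functor $\OI\to\fC$ which is the identity on objects and sends the injection with image $S\subseteq[n]$ to $u_1\natural\cdots\natural u_n\natural id_O$, where $u_i=id_X$ if $i\in S$ and $u_i=\iota_X$ otherwise. Hence every functor on $\fC$ has an underlying functor on $\OI$. Functors from $\OI$ to modules and to groups are called \emph{$\OI$-modules} and \emph{$\OI$-groups}. On $\OI$, the endofunctor $id_1\natural-$ adds a new least element.

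\begin{notation}
For $1\le i\le n+1$, we denote by $\partial_i:n\to n+1$ the injection which omits $i$, as well as its image under any functor. By \eqref{eq:prebraid}, these morphisms differ in $\fC$ by automorphisms of $n+1$.

Let $V$ be an $\OI$-module or an $\OI$-group and let $S\subseteq[n]$. The injection with image $S$ induces a map $V(|S|)\to V(n)$, which we write $v\mapsto v_S$. Its image is denoted by $V_S$. We abbreviate $v_{\{i\}}$ and $v_{\{i,j\}}$ to $v_i$ and $v_{ij}$.

Let $P_j=\K[Hom_{\OI}(j,-)]$ and $P_{-1}=0$. The $\OI$-module $P_j$ is projective, and $P_j(n)$ has a basis indexed by the $j$-element subsets of $[n]$. A direct sum of copies of the $P_j$ is called a \emph{free} $\OI$-module.
\end{notation}

\subsection{Strong and very strong polynomiality}

\begin{defn}
Let $F$ be an object of $\Fct{\fC}$ or of $\Fct{\OI}$. Its translation $\tau F$ is its precomposition by $id_1\natural-$, and we put $\tau_j=\tau^j$. The maps $\partial_1$ form a natural transformation $F\to\tau F$, with kernel $\kappa F$ and cokernel $\delta F$. The \emph{strong degree} of $F$ is
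\[
\deg F=\sup\{m\in\N\mid\delta^mF\ne0\}\in\N\cup\{-\infty,+\infty\}.
\]
The functor $F$ is \emph{strong polynomial} if $\deg F<+\infty$. It is \emph{very strong polynomial} if in addition $\kappa\delta^mF=0$ for all $m\in\N$.
\end{defn}

These are the notions of \cite[Section 3]{S1}, where it is shown that translation by the generating object suffices to test them. The very strong degree, when defined, equals the strong degree. Restriction to $\OI$ commutes with $\tau$, $\kappa$ and $\delta$. Therefore \emph{the degree and the very strong polynomiality of a functor depend only on its underlying $\OI$-module}. The next two lemmas are standard.

\begin{lem}\label{lem:OI}
Let $V$ be an $\OI$-module.
\begin{enumerate}
\item We have $\delta^mV(0)=V(m)/\sum_{i=1}^m\partial_iV(m-1)$ and $\deg V=\sup\{m\mid\delta^mV(0)\neq0\}$. Thus $\deg V\le d$ if and only if $V$ is a quotient of a direct sum of modules $P_j$ with $j\le d$.
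\item A short exact sequence $0\to U\to V\to W\to0$ induces an exact sequence
\[
0\to\kappa U\to\kappa V\to\kappa W\to\delta U\to\delta V\to\delta W\to0 .
\]
We have $\deg W\le\deg V\le\max(\deg U,\deg W)$. If $V$ and $W$ are very strong polynomial, then so is $U$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\partial_i$ of $\delta V$ is induced by the map $\partial_{i+1}$ of $V$, which gives the first formula by induction. If $\delta^mV\neq0$ and $n$ is minimal such that $\delta^mV(n)\ne0$, then $\delta^{m+n}V(0)=\delta^mV(n)\ne0$. This proves the first point. The six-term sequence is the snake lemma, and the inequalities follow from the right exactness of $\delta$. If $W$ is very strong polynomial, then $0\to\delta^mU\to\delta^mV\to\delta^mW\to0$ is exact for all $m$, by induction. This gives the last assertion.
\end{proof}

\begin{lem}\label{lem:commute}
On $\Fct{\fC}$, we have $\tau\delta\cong\delta\tau$ and $\tau\kappa\cong\kappa\tau$. For an object $F$ of this category, $\deg\tau F\le\deg F$, and $\deg F\le\deg\tau F+1$ if $\tau F\ne0$. If $F$ is very strong polynomial, then so is $\tau F$, with the same degree.
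\end{lem}

\begin{proof}
The functors $\tau\delta F$ and $\delta\tau F$ are the cokernels of the maps $\partial_1,\partial_2:\tau F\to\tau_2F$. By \eqref{eq:prebraid}, these maps differ by an automorphism of $\tau_2F$. The same argument applies to kernels. It follows that $\deg\tau F\le\deg F$ and that $\tau$ preserves very strong polynomiality. If $\deg\tau F=e\in\N$, then $\delta^{e+1}F$ vanishes on all $n\geq1$, so $\delta^{e+2}F=0$. If $F$ is very strong polynomial of degree $d\in\N$, then $\delta^dF\neq0$ embeds in $\tau\delta^dF\cong\delta^d\tau F$.
\end{proof}

\subsection{Free $\OI$-modules}

\begin{prop}\label{prop:tensor}
Let $G$ be an object of $\Fct{\fC}$ and $j\in\N$. Then $\deg(P_j\otimes G)=j+\deg\tau_jG$. Moreover, $P_j\otimes G$ is very strong polynomial if and only if $\tau_jG$ is.
\end{prop}

\begin{proof}
Sorting subsets according to whether they contain $1$ gives $\tau P_j\cong P_j\oplus P_{j-1}$, where $\partial_1$ is the inclusion of the first summand. Hence
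\[
\kappa(P_j\otimes G)\cong P_j\otimes\kappa G,\qquad
\delta(P_j\otimes G)\cong(P_j\otimes\delta G)\oplus(P_{j-1}\otimes\tau G).
\]
By induction and Lemma \ref{lem:commute},
\[
\delta^m(P_j\otimes G)\cong\bigoplus_{l=0}^{\min(j,m)}\left(P_{j-l}\otimes\tau_l\delta^{m-l}G\right)^{\oplus\binom ml}.
\]
A product $P_i\otimes Y$ vanishes if and only if $\tau_iY$ does. So the summand of index $l$ vanishes if and only if $\delta^{m-l}\tau_jG=0$, and it is killed by $\kappa$ if and only if $\kappa\delta^{m-l}\tau_jG=0$. Both assertions follow.
\end{proof}

The second half of the following proof is a form of the homological characterization of semi-induced $\OI$-modules (compare \cite{GL}).

\begin{prop}\label{prop:free}
Let $H$ be a functor from $\OI$ to free abelian groups. If $H\otimes_\Z\K$ is very strong polynomial, then there is a field $\LL$ such that $H\otimes_\Z\LL$ is a free $\OI$-module over $\LL$.
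\end{prop}

\begin{proof}
For an $\OI$-module $V$, the vanishing of all the $\kappa\delta^mV$ means that all the sequences
\begin{equation}\label{eq:ses}
0\to\delta^mV(n)\to\delta^mV(n+1)\to\delta^{m+1}V(n)\to0
\end{equation}
are exact. This property depends only on the underlying abelian groups. It passes to direct summands and is preserved by $-\otimes_\Z\Q$. If $\K$ has characteristic zero, it therefore holds for $H\otimes\Q$. Otherwise, the additive group of $\K$ has bounded exponent, so it has a direct summand $\Z/p^r$ with $p$ prime and $r\geq1$, and the property holds for $H\otimes\Z/p^r$. Over $\Z/p^r$, free modules are injective and projective modules are free. By induction on $m$, the sequences \eqref{eq:ses} for $H\otimes\Z/p^r$ are split sequences of free modules, so they remain exact modulo $p$.

In both cases, the property holds for $V=H\otimes\LL$ with $\LL$ a prime field. We now work over $\LL$. Choose subspaces $W_j\subseteq V(j)$ mapping isomorphically onto $\delta^jV(0)$. They define a morphism $\phi:P=\bigoplus_jP_j\otimes W_j\to V$. Since $\delta^mP\cong\bigoplus_{j\geq m}P_{j-m}\otimes W_j$, the sequences \eqref{eq:ses} are exact for $P$ as well, and $\delta^m\phi$ is bijective at the object $0$ for every $m$. By induction on $n$ and the five lemma, $\delta^m\phi$ is bijective at the object $n$ for all $m$ and $n$. Hence $\phi$ is an isomorphism.
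\end{proof}

\section{Rigidity of families of free groups}\label{sec:rigid}

We now lift freeness from the first homology of an $\OI$-group to the $\OI$-group itself. We first produce a finite group of symmetries, and then let it act on a tree.

\begin{defn}
An $\OI$-group $A$ is \emph{split} if each $A(n)$ is free and each morphism of $\OI$ induces an isomorphism onto a free factor. A \emph{basis} of $A$ is a sequence of subsets $E_j\subseteq A(j)$, $j\in\N$, such that for every $n$ the family
\[
\left(x_S\right)_{S\subseteq[n],\ x\in E_{|S|}}
\]
is a basis of the free group $A(n)$.
\end{defn}

\subsection{Hidden symmetries}

Let $A$ be a split $\OI$-group and $m\ge1$. A \emph{transversal} is a subset of $[2m]$ containing exactly one element of each pair $\{2i-1,2i\}$. Let $t_i$ be the transposition of the $i$-th pair, and let $\Sigma=\langle t_1,\ldots,t_m\rangle\cong(\Z/2)^m$. Let $J$ be the subgroup of $A(2m)$ generated by the $A_S$, for $S$ a transversal.

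\begin{lem}\label{lem:exchange}
The group $\Sigma$ acts on $J$ by automorphisms, with $t_i(g_S)=g_{t_iS}$ for all $g\in A(m)$ and all transversals $S$.
\end{lem}

\begin{proof}
It suffices to show that each $t_i$ preserves the relations between these generators. Suppose that $w=\prod_{l=1}^Lg^{(l)}_{S_l}$ is trivial, and put $w'=\prod_{l=1}^Lg^{(l)}_{t_iS_l}$.

Let $N=2(4^L+2)$. In the ordered set $[2m]$, replace the $i$-th pair by $N$ consecutive elements $c_1<\cdots<c_N$, and identify the result with $[2m-2+N]$. For $p\neq q$ in $[N]$, let $f_{p,q}$ be the injection of $[2m]$ into this set which sends $2i-1$ to $c_p$, sends $2i$ to $c_q$, and keeps the other elements. Put
\[
w(p,q)=\prod_{l=1}^Lg^{(l)}_{f_{p,q}(S_l)}\in A(2m-2+N).
\]
If $p<q$, then $w(p,q)=A(f_{p,q})(w)=1$. If $p>q$, then $w(p,q)=A(f_{q,p})(w')$.

The factors of all these products generate a free group of finite rank, which we embed in $SL_2(\Q)$. The $l$-th factor depends only on $p$ if $2i-1\in S_l$, and only on $q$ otherwise. Let $u(p)$ be the tensor product of the matrices of the first kind, and let $U(p)=(u(p),1)$. The vectors $U(p)$ lie in a space of dimension at most $4^L+1$. Since matrix multiplication is multilinear, for each $q$ there is a linear map $\lambda_q$ such that $w(p,q)-Id=\lambda_q(U(p))$ for all $p\ne q$.

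There are $4^L+2$ even numbers in $[N]$. So, for some even $p$, the vector $U(p)$ is a linear combination of the $U(p')$ with $p'\le p-2$. All of these are killed by $\lambda_{p-1}$. Hence $w(p,p-1)=1$, and $w'=1$ because $A(f_{p-1,p})$ is injective.
\end{proof}

\subsection{The rigidity theorem}

We use two classical facts.
\begin{itemize}
\item[(F1)] A group with a free subgroup of finite index, of any rank, acts without inversion on a tree with finite vertex stabilizers (Karrass--Pietrowski--Solitar, Cohen, Scott; see \cite{Scott} and \cite[Chapter IV]{DD}). Each finite subgroup then fixes a vertex.
\item[(F2)] If $P\le Q\le G$ and $P$ is a free factor of the free group $G$, then $P$ is a free factor of $Q$, by the Kurosh subgroup theorem. If moreover $H_1(P;\LL)\to H_1(Q;\LL)$ is onto for some field $\LL$, it follows that $P=Q$.
\end{itemize}

\begin{thm}\label{thm:rigid}
Let $A$ be a split $\OI$-group. If $H_1(A;\LL)$ is a free $\OI$-module for some field $\LL$, then $A$ has a basis. In particular, $A$ has a basis if $H_1(A;\K)$ is very strong polynomial.
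\end{thm}

\begin{proof}
The second assertion follows from the first and Proposition \ref{prop:free}. Put $V=H_1(A;\LL)$, and let $E_0$ be any basis of $A(0)$. Let $m\ge1$, and suppose that $E_0,\ldots,E_{m-1}$ have been chosen so as to give a basis of $A(n)$ for each $n<m$. We prove that the family of the $x_S$, for $S\subsetneq[m]$ and $x\in E_{|S|}$, is a basis of a free factor of $A(m)$. We can then take for $E_m$ a basis of a complementary factor.

\smallskip\noindent\emph{Step 1: linear algebra.}
Since $V$ is free, $V(m)$ has a basis in which each vector has a support contained in $[m]$, and $V_S$ is spanned by the basis vectors with support in $S$. In particular, the subspaces $V_S$ generate a distributive lattice, and $V_S\cap V_{S'}=V_{S\cap S'}$.

Let $S_0=\{1,3,\ldots,2m-1\}$. For $I\subseteq[m]$, put $t_I=\prod_{i\in I}t_i$ and define
\[
D_I:V(m)\to V(2m),\qquad D_I(v)=\sum_{I'\subseteq I}(-1)^{|I'|}v_{t_{I'}S_0}.
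\]
The map $D_I$ kills the basis vectors whose support does not contain $I$. It sends each of the others to a signed sum of $2^{|I|}$ distinct basis vectors of $V(2m)$, and these sums involve disjoint sets of vectors. Hence
\begin{equation}\label{eq:kerD}
\ker D_I=\sum_{i\in I}V_{[m]\setminus\{i\}} .
\end{equation}

\smallskip\noindent\emph{Step 2: a graph.}
By Lemma \ref{lem:exchange} and (F1), the group $J\rtimes\Sigma$ acts without inversion on a tree $\mathsf T$, with finite stabilizers, and $\Sigma$ fixes a vertex $v_0$. The group $J$ is torsion-free, so it acts freely. Identify $A(m)$ with $A_{S_0}\le J$. The graph $\Gamma=A(m)\backslash\mathsf T$, based at the image of $v_0$, has fundamental group $A(m)$.

Let $\mathsf T_i$ be the subtree fixed by $t_i$, let $\Gamma_i$ be its image in $\Gamma$, and let $J_i=\{g\in A(m)\mid t_i(g)=g\}$. The group $J_i$ preserves $\mathsf T_i$. Conversely, let $g\in A(m)$, and suppose that a vertex or an edge $c$ and its translate $gc$ both lie in $\mathsf T_i$. Then $t_i(g)c=t_igt_i^{-1}c=gc$, so $g\in J_i$. Thus $\Gamma_i=J_i\backslash\mathsf T_i$ is a connected based subgraph of $\Gamma$, and
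\[
\pi_1(\Gamma_i)=J_i\supseteq A_{[m]\setminus\{i\}} .
\]

\smallskip\noindent\emph{Step 3: cycles.}
For a subgraph $Y\subseteq\Gamma$, let $\cZ(Y)\subseteq H_1(\Gamma;\LL)=V(m)$ be the space of $1$-cycles supported in $Y$. It is isomorphic to $H_1(Y;\LL)$, and $\cZ(Y\cap Y')=\cZ(Y)\cap\cZ(Y')$. We claim that, for $i\neq j$,
\begin{equation}\label{eq:cycles}
\cZ(\Gamma_i)=V_{[m]\setminus\{i\}},\qquad
\cZ(\Gamma_i\cup\Gamma_j)=V_{[m]\setminus\{i\}}+V_{[m]\setminus\{j\}} .
\end{equation}
The inclusions $\supseteq$ follow from Step 2. The classes of elements of $J_i$ are killed by $D_{\{i\}}$, so \eqref{eq:kerD} gives the first equality.

By the Mayer--Vietoris sequence, $\cZ(\Gamma_i\cup\Gamma_j)$ is spanned by $\cZ(\Gamma_i)$, $\cZ(\Gamma_j)$ and the classes of the based loops formed by a path in $\Gamma_i$ followed by a path in $\Gamma_j$. Let $g\in A(m)$ be represented by such a loop. Lifting the two paths gives a vertex $u\in\mathsf T_j$ with $gu\in\mathsf T_i$. So $u$ is fixed by $t_j$ and by $g^{-1}t_ig=ht_i$, where $h=g^{-1}t_i(g)\in J$. The commutator of these two elements lies in $J$ and fixes $u$, so it is trivial. This says that $t_j(h)=h$. Passing to homology, the class of $g$ is killed by $D_{\{i,j\}}$, and \eqref{eq:kerD} gives the second equality.

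\smallskip\noindent\emph{Step 4: intersections.}
For $S\subseteq[m]$, put $\Gamma(S)=\bigcap_{i\notin S}\Gamma_i$, with $\Gamma([m])=\Gamma$. By \eqref{eq:cycles}, $\cZ(\Gamma(S))=V_S$. We show that $\Gamma(S)$ is connected, by induction on $m-|S|$. This is known if $m-|S|\le1$. Otherwise, choose distinct $i,j\notin S$. Then $\Gamma(S)$ is the intersection of the connected graphs $Y=\Gamma(S\cup\{i\})$ and $Y'=\Gamma(S\cup\{j\})$, whose union is $\Gamma(S\cup\{i,j\})\cap(\Gamma_i\cup\Gamma_j)$. By \eqref{eq:cycles} and distributivity,
\[
\cZ(Y\cup Y')=V_{S\cup\{i,j\}}\cap\left(V_{[m]\setminus\{i\}}+V_{[m]\setminus\{j\}}\right)=\cZ(Y)+\cZ(Y').
\]
The Mayer--Vietoris sequence now gives $\widetilde H_0(\Gamma(S);\LL)=0$.

Considering reduced loops, we get $\pi_1(\Gamma(S))=\bigcap_{i\notin S}J_i$. This group contains the free factor $A_S$ of $A(m)$, and its first homology is $V_S$. By (F2), $\pi_1(\Gamma(S))=A_S$.

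\smallskip\noindent\emph{Step 5: unions.}
Let $\mathcal D$ be a non-empty family of proper subsets of $[m]$, closed under taking subsets. The graph $\Gamma(\mathcal D)=\bigcup_{S\in\mathcal D}\Gamma(S)$ is connected. We show by induction on $|\mathcal D|$ that the $x_S$, for $S\in\mathcal D$ and $x\in E_{|S|}$, form a basis of its fundamental group. If $\mathcal D$ has a unique maximal element, this follows from Step 4 and the choice of $E_0,\ldots,E_{m-1}$. Otherwise, $\mathcal D$ is the union of two smaller such families $\mathcal D'$ and $\mathcal D''$. Since $\Gamma(\mathcal D')\cap\Gamma(\mathcal D'')=\Gamma(\mathcal D'\cap\mathcal D'')$, van Kampen's theorem gives the result.

Finally, take for $\mathcal D$ the family of all proper subsets. The fundamental group of a connected based subgraph of $\Gamma$ is a free factor of $\pi_1(\Gamma)$, which completes the proof.
\end{proof}

\section{Long-Moody functors of split systems}\label{sec:LM}

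We recall the construction of \cite{S1,S2} and apply Theorem \ref{thm:rigid} to it.

\begin{defn}\label{def:system}
A \emph{Long-Moody system} on $\fC$ consists of a functor $\A$ from $\fC$ to groups and of group morphisms $\varsigma_n:\A(n)\to Aut_{\fC}(n+1)$ such that
\begin{equation}\label{eq:system}
(id_1\natural f)\circ\varsigma_n(g)=\varsigma_{n'}(\A(f)(g))\circ(id_1\natural f)
\end{equation}
for all $f:n\to n'$ and $g\in\A(n)$. It is \emph{split} if each $\A(n)$ is free and $\partial_1$ maps it isomorphically onto a free factor of $\A(n+1)$. An \emph{isomorphism} of systems is a natural isomorphism between the functors $\A$ which is compatible with the morphisms $\varsigma_n$.
\end{defn}

Since the $\partial_i$ differ by automorphisms, the underlying $\OI$-group of a split system is split. The \emph{Long-Moody functor} of a system is the endofunctor of $\Fct{\fC}$ given by
\[
\LM(F)(n)=\mathcal I_{\K[\A(n)]}\underset{\K[\A(n)]}{\otimes}F(n+1),\qquad
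\LM(F)(f)=\A(f)\otimes F(id_1\natural f).
\]
Here $\mathcal I$ denotes the augmentation ideal, and $\A(n)$ acts on $F(n+1)$ through $\varsigma_n$. Isomorphic systems have isomorphic Long-Moody functors, and $\LM(\K)\cong H_1(\A;\K)$. If all the $\varsigma_n$ are trivial, then, as noted in \cite{S1,S2},
\begin{equation}\label{eq:trivial}
\LM(F)\cong H_1(\A;\K)\otimes\tau F .
\end{equation}
In the presence of a basis, the same formula holds over $\OI$ for every $\varsigma$.

\begin{lem}\label{lem:untwist}
If the underlying $\OI$-group of $\A$ has a basis $(E_j)$, then there is an isomorphism of $\OI$-modules $\LM(F)\cong\bigoplus_{j}\bigoplus_{x\in E_j}P_j\otimes\tau F$.
\end{lem}

\begin{proof}
The elements $x_S-1$ form a basis of the right $\K[\A(n)]$-module $\mathcal I_{\K[\A(n)]}$. So $\LM(F)(n)$ is the direct sum of the copies $(x_S-1)\otimes F(n+1)$ of $F(n+1)$. A morphism $f$ of $\OI$ sends $(x_S-1)\otimes v$ to $(x_{f(S)}-1)\otimes\tau F(f)(v)$.
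\end{proof}

\begin{thm}\label{thm:A}
For a split Long-Moody system and $k\in\N$, the following are equivalent.
\begin{enumerate}
\item The functor $\LM(\K)$ is very strong polynomial of degree $k$.
\item The underlying $\OI$-group of $\A$ has a basis $(E_j)$ with $E_k\neq\emptyset$ and $E_j=\emptyset$ for $j>k$.
\item For all $d\in\N$, the functor $\LM$ sends very strong polynomial functors of degree $d$ to very strong polynomial functors of degree $d+k$.
\end{enumerate}
If they hold, then for every object $F$ of $\Fct{\fC}$,
\begin{equation}\label{eq:degree}
\deg\LM(F)=\max\{\,j+\deg\tau_{j+1}F\mid E_j\ne\emptyset\,\},
\end{equation}
and this equals $k+\deg\tau_{k+1}F$ when $\tau_{k+1}F\ne0$. Moreover, if $j_0$ is the least integer such that $\A(j_0)$ is non-trivial, then $\LM(F)$ is very strong polynomial if and only if $\tau_{j_0+1}F$ is.
\end{thm}

\begin{proof}
Assume (1). By Theorem \ref{thm:rigid}, there is a basis $(E_j)$. Then $\LM(\K)\cong\bigoplus_j\bigoplus_{E_j}P_j$ has degree $\sup\{j\mid E_j\ne\emptyset\}$, which gives (2).

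Assume (2). Lemma \ref{lem:untwist} and Proposition \ref{prop:tensor} give \eqref{eq:degree}. They also show that $\LM(F)$ is very strong polynomial if and only if $\tau_{j+1}F$ is so for every $j$ with $E_j\ne\emptyset$. The least such $j$ is $j_0$, and by Lemma \ref{lem:commute} the condition for $j_0$ implies the others. If $\tau_{k+1}F\ne0$, the same lemma shows that $j+\deg\tau_{j+1}F$ is non-decreasing for $j\le k$. If $F$ is very strong polynomial of degree $d$, then so are all its translates, which gives (3).

Finally, (1) is the case $F=\K$ of (3).
\end{proof}

Condition (2) involves neither $\K$ nor $\varsigma$, so Theorem A follows.

\section{Coherent families for braid groups}\label{sec:coherent}

\textbf{From now on, $\fC=\Ub$.} This section describes the coherent families of each type.

\subsection{Coherence and reliability}

A \emph{coherent family} \cite[Section 2.1]{S1} is exactly a Long-Moody system with $\A(n)=\F_n$ and $\partial_1(g_i)=g_{i+1}$, the action of $\B_n$ on $\F_n$ being $a_n$. Indeed, one of the three coherence conditions says that $\A$ is a functor, and the other two are \eqref{eq:system} for braids and for powers of $\partial_1$. We write $\sigma g$ for $a_n(\sigma)(g)$. The two conditions defining a \emph{reliable} family \cite[Section 4.1.1]{S1} amount to
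\[
\sigma_ig_i=g_{i+1},\qquad\sigma_ig_j=g_j\quad\textrm{for } j<i .
\]

By \eqref{eq:prebraid}, we have $\partial_{i+1}=\sigma_i^{-1}\partial_i$. The same identity, the monoidal structure and the fact that $0$ is initial give the following rules, for any functor from $\Ub$ to groups or modules:
\begin{equation}\label{eq:rules}
\sigma_i\,v_S=\begin{cases}
v_S&\textrm{if } i\notin S\textrm{ and }i+1\notin S,\\
v_{(S\setminus\{i\})\cup\{i+1\}}&\textrm{if } i\in S\textrm{ and }i+1\notin S,\\
(\sigma_lv)_S&\textrm{if $i$ and $i+1$ are the $l$-th and $(l+1)$-th elements of $S$.}
\end{cases}
\end{equation}

\paragraph{The target of $\varsigma$:}
We number the strands of the target $\B_{n+1}$ of $\varsigma_n$ from $0$ to $n$, and we rename its generators $s_0,\ldots,s_{n-1}$, so that $id_1\natural\sigma_i=s_i$. Put $\mathcal B(n)=\B_{n+1}$. Let $\sigma_i$ act on it by $b\mapsto s_ibs_i^{-1}$, and let $\partial_1(b)=s_0^{-1}(id_1\natural b)s_0$. Explicitly,
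\[
\partial_1(s_0)=s_1s_0s_1^{-1},\qquad\partial_1(s_i)=s_{i+1}\quad\textrm{for }i\geq1 .
\]
Then $\partial_1\sigma_i=\sigma_{i+1}\partial_1$, and $s_1$ commutes with the image of $\partial_1^2$ by the braid relations. So $\mathcal B$ is a functor on $\Ub$. By \cite[Lemma 2.5]{S1}, condition \eqref{eq:system} says precisely that \emph{$\varsigma:\A\to\mathcal B$ is a natural transformation}.

Conjugation by $s_0s_1\cdots s_n$ sends $s_i$ to $s_{i+1}$ for $i<n$, so $\partial_{n+1}:\mathcal B(n)\to\mathcal B(n+1)$ is the standard inclusion $s_i\mapsto s_i$. Hence, for $b\in\mathcal B(m)$, the braid $b_{[m]}\in\mathcal B(n)$ is $b$ with trivial strands added. By \eqref{eq:rules}, $b_S=\gamma b_{[m]}\gamma^{-1}$, where the permutation of $\gamma$ fixes $0$ and maps $[m]$ increasingly onto $S$. The permutation of $b_S$ is therefore that of $b$, transported to $\{0\}\cup S$. If $b$ is pure, the same holds for linking numbers, those involving a strand outside $\{0\}\cup S$ being zero.

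\paragraph{Two facts in low rank:}
We will use the following classical results.
\begin{itemize}
\item[(F3)] An automorphism of $\F_2$ acting trivially on $H_1(\F_2;\Z)$ is inner (Nielsen; see \cite[Section I.4]{LS}). Consequently, two primitive elements of $\F_2$ with the same homology class are conjugate; and if $(u,v)$ and $(u,v')$ are bases, then $v'=u^pv^{\pm1}u^q$ for some $p,q\in\Z$.
\item[(F4)] Let $\zeta=(s_0s_1)^3\in\B_3$ be the full twist. The morphism $\B_3\to SL_2(\Z)$ given by $s_0\mapsto\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $s_1\mapsto\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ sends $\zeta$ to $-Id$ and has kernel $\langle\zeta^2\rangle$ (see \cite[Appendix A]{KT}). Consequently, for $r\ne0$, the centralizer of $s_i^r$ in $\B_3$ is $\langle s_i,\zeta\rangle$.
\end{itemize}

\subsection{The first homology}

We fix a coherent family and put $V=H_1(\A;\Q)$. Recall that $\nu$ is the exponent sum of $g_1$ in $\sigma_1g_2\in\F_2$. It vanishes if and only if $\sigma_1$ preserves $\partial_1V(1)\subset V(2)$, so the type of a family is invariant under isomorphism.

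\begin{lem}\label{lem:linear}
In type I, the functor $V$ is very strong polynomial. In type II, the functor $\tau V$ is very strong polynomial, and $\B_n$ fixes the class of $g_n$ in $V(n)$ for all $n\geq1$.
\end{lem}

\begin{proof}
Call $m\ge1$ \emph{degenerate} if $\sigma_1$ preserves $\partial_1V(m)\subset V(m+1)$. We have $\kappa V=0$, and each $\delta V(n)$ is a line. The map $\partial_1:\delta V(m-1)\to\delta V(m)$ is induced by $\partial_2=\sigma_1^{-1}\partial_1:V(m)\to V(m+1)$. So it is bijective if and only if $m$ is not degenerate.

For $n>m$, let $L_m\subset V(n)$ be spanned by the last $m$ generators. The generator $\sigma_i$ fixes $L_m$ pointwise if $i<n-m$ and preserves it if $i>n-m$, while $\sigma_{n-m}$ preserves it exactly when $m$ is degenerate. Hence, if $m$ is degenerate and $n\ge m+2$, then $L_m$ is a subrepresentation on which $\sigma_1$ acts trivially. As the $\sigma_i$ are conjugate, $\B_n$ acts trivially on $L_m$. For $m=1$, this gives the last assertion for $n\ge3$, and then for all $n$ since $\partial_1$ is injective.

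Suppose that some $m\ge2$ is degenerate, and take $n=m+2$. On the plane $V(n)/L_m$, the generator $\sigma_{n-1}$ preserves the line $L_{m+1}/L_m$ and commutes with its conjugate $\sigma_1$. If $\sigma_{n-1}$ acts by a scalar, then so does $\sigma_1$; otherwise $\sigma_1$ acts by a polynomial in $\sigma_{n-1}$. In both cases $\sigma_1$ preserves this line, so $m+1$ is degenerate. By induction all large integers are degenerate, and therefore $\B_n$ acts trivially on $V(n)$ for every $n$.

The group of automorphisms of $\F_n$ acting trivially on homology is residually nilpotent \cite{Andreadakis}. Every nilpotent quotient of $\B_n$ is cyclic, since its abelianization is. So $a_n(\B_n)$ is abelian and the $a_n(\sigma_i)$ coincide. As $a_{n+2}(\sigma_1)$ fixes $\partial_1^2\F_n$ pointwise, so do all the $a_{n+2}(\sigma_i)$, and $a_n$ is trivial. Thus the family is of type III.

In types I and II, no $m\ge2$ is therefore degenerate, which means that $\tau\kappa\delta V=\tau\delta^2V=0$. By Lemma \ref{lem:commute}, $\tau V$ is very strong polynomial. In type I, the integer $1$ is not degenerate either, so $\kappa\delta V=\delta^2V=0$.
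\end{proof}

\subsection{Families of type I}

\begin{prop}\label{prop:typeI}
A coherent family is of type I if and only if it is isomorphic to a reliable family. Up to isomorphism, there are exactly two families of type I with $\varsigma$ non-trivial, given for $h\in\{1,2\}$ by
\begin{equation}\label{eq:two}
\sigma_ig_j=\begin{cases}g_{i+1}&\textrm{if }j=i,\\ g_{i+1}^{-h}g_ig_{i+1}^h&\textrm{if }j=i+1,\\ g_j&\textrm{otherwise,}\end{cases}
\qquad
\varsigma_n(g_i)=s_{i-1}\cdots s_1\,s_0^{2/h}\,s_1^{-1}\cdots s_{i-1}^{-1}.
\end{equation}
\end{prop}

\begin{proof}
In a reliable family, $\sigma_1^{-1}g_2=g_1$, so $\nu\neq0$. Conversely, in type I, Lemma \ref{lem:linear} and Theorem \ref{thm:rigid} give a basis $(E_j)$. As $\sum_j|E_j|\binom nj=n$ for all $n$, it consists of a single generator $x$ of $\F_1$. So $x_1,\ldots,x_n$ is a basis of $\F_n$, and $\partial_1x_i=x_{i+1}$. By \eqref{eq:rules}, $\sigma_ix_i=x_{i+1}$ and $\sigma_ix_j=x_j$ for $j\ne i,i+1$. The change of basis from $(g_i)$ to $(x_i)$ is thus an isomorphism with a reliable family.

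Write $\varsigma_1(x)=s_0^r$. Replacing $x$ by $x^{-1}$ if necessary, we assume that $r\ge0$. By naturality,
\[
\varsigma_n(x_i)=(s_0^r)_{\{i\}}=s_{i-1}\cdots s_1\,s_0^r\,s_1^{-1}\cdots s_{i-1}^{-1}.
\]
So $\varsigma$ is trivial if $r=0$. Suppose that $r>0$. The automorphism $\sigma_1$ sends the basis $(x_1,x_2)$ of $\F_2$ to $(x_2,\sigma_1x_2)$. By (F3), $\sigma_1x_2=x_2^px_1^\epsilon x_2^q$ with $\epsilon=\pm1$, and then $\sigma_ix_{i+1}=x_{i+1}^px_i^\epsilon x_{i+1}^q$ for all $i$ by \eqref{eq:rules}. Applying $\varsigma_2$ and conjugating by $s_1^{-1}$, we get
\[
s_1s_0^rs_1^{-1}=s_0^{rp}\left(s_1^{-1}s_0^{r\epsilon}s_1\right)s_0^{rq}.
\]
Since $s_1s_0s_1^{-1}=s_0^{-1}s_1s_0$ and $s_1^{-1}s_0s_1=s_0s_1s_0^{-1}$, this is equivalent to
\begin{equation}\label{eq:B3}
s_1^r=s_0^{rp+2}\,s_1^{r\epsilon}\,s_0^{rq-2}.
\end{equation}
In $SL_2(\Z)$, this reads
\[
\begin{pmatrix}1&0\\-r&1\end{pmatrix}=\begin{pmatrix}1-r\epsilon(rp+2)&*\\-r\epsilon&1-r\epsilon(rq-2)\end{pmatrix}.
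\]
Hence $\epsilon=1$, $rp=-2$ and $rq=2$. This is \eqref{eq:two} with $h=q\in\{1,2\}$.

Conversely, the actions in \eqref{eq:two} are Wada representations \cite{Wada}, and they define a functor $\A$ on $\Ub$. The morphisms $\varsigma_n$ commute with $\partial_1$ by construction. They commute with the $\sigma_i$ by \eqref{eq:rules}, because \eqref{eq:B3} holds for these values. The two families are not isomorphic, since the images of $\varsigma_1$ differ.
\end{proof}

\begin{rem}
For $h=2$, the morphisms $\varsigma_n$ are onto. Up to conventions, the braids $\varsigma_n(g_i)$ are then the square roots of free generators of Gohm and K\"ostler \cite{GK}.
\end{rem}

\subsection{Families of types II and III}

\begin{example}\label{ex:typeII}
Let $\B_n$ act on the free group with basis $x,u_1,\ldots,u_n$ by fixing $x$ and permuting the $u_i$, and let $\partial_1$ fix $x$ and send $u_i$ to $u_{i+1}$. For $n\geq1$, the subgroup generated by $x$ and the $u_iu_j^{-1}$ is invariant. It has the basis $g_i=u_iu_{i+1}^{-1}$ for $i<n$, and $g_n=x$. With trivial morphisms $\varsigma_n$, this is a coherent family of type II.
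\end{example}

\begin{notation}
Let $\T$ be the subfunctor of the constant functor with $\T(0)=0$ and $\T(n)=\K$ for $n\ge1$. Let $\mathbf e_1,\ldots,\mathbf e_n$ be the basis of $P_1(n)$, and let $R$ be the kernel of the epimorphism $P_1\to\T$ given by $\mathbf e_i\mapsto1$. The $\OI$-module $R$ is generated by $\mathbf e_2-\mathbf e_1\in R(2)$, so it is a quotient of $P_2$.
\end{notation}

\begin{prop}\label{prop:typeII}
For a family of type II, there is an isomorphism of $\OI$-modules $H_1(\A;\K)\cong\T\oplus R$, and all the $\varsigma_n$ are trivial.
\end{prop}

\begin{proof}
By Lemma \ref{lem:linear}, Theorem \ref{thm:rigid} applies to the split $\OI$-group $\A\circ(id_1\natural-)$. Counting ranks, its basis consists of one element $x\in\F_1$ and one element $z\in\F_2$. This means that $x_1,z_{12},\ldots,z_{1n}$ is a basis of $\F_n$ for every $n\ge1$.

\smallskip\noindent\emph{The homology.}
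We denote homology classes by bars. The elements $x_i$ of $\F_n$ lie in the $\B_n$-orbit of $x_n=g_n^{\pm1}$, so by Lemma \ref{lem:linear} they have the same class $\bar x$. There are integers $\alpha,\epsilon,\beta$ such that
\[
\bar z_{23}=\alpha\bar z_{12}+\epsilon\bar z_{13}+\beta\bar x
\]
in $V(3)$. The generator $\sigma_1$ preserves $V_{\{1,2\}}=\langle\bar x,\bar z_{12}\rangle$ and sends $\bar z_{13}$ to $\bar z_{23}$, so $\epsilon\ne0$. Hence $\bar z_{12}\notin V_{\{2,3\}}=\langle\bar x,\bar z_{23}\rangle$. Applying $\sigma_2$ gives $\bar z_{13}\notin V_{\{2,3\}}$, so $\alpha\ne0$. In $V(4)$, we expand $\bar z_{34}$ using the triples $\{1,3,4\}$ and $\{2,3,4\}$. Modulo $\bar x$, this gives
\[
\alpha\bar z_{13}+\epsilon\bar z_{14}=\alpha(\alpha\bar z_{12}+\epsilon\bar z_{13})+\epsilon(\alpha\bar z_{12}+\epsilon\bar z_{14}).
\]
Therefore $\epsilon=1$ and $\alpha=-1$. Replacing $z$ by $zx_1^{-\beta}$, we may assume that
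\begin{equation}\label{eq:cocycle}
\bar z_{23}=\bar z_{13}-\bar z_{12},
\end{equation}
and this holds in integral homology. The isomorphisms defined by $\bar x\mapsto(1,0)$ and $\bar z_{1j}\mapsto(0,\mathbf e_j-\mathbf e_1)$ then send $\bar z_{ij}$ to $(0,\mathbf e_j-\mathbf e_i)$ for all $i<j$. So they form an isomorphism of $\OI$-modules $H_1(\A;\K)\cong\T\oplus R$.

\smallskip\noindent\emph{The image of $x$.}
By (F3), $x_2=cx_1c^{-1}$ for some $c\in\F_2$. In $\F_3$, both $c_{23}c_{12}$ and $c_{13}$ conjugate the primitive element $x_1$ to $x_3$. So $c_{23}c_{12}=c_{13}x_1^l$ for some $l\in\Z$.

Suppose that $\varsigma_1(x)=s_0^r$ with $r\ne0$. Then $s_1^{-1}\varsigma_2(c)$ commutes with $s_0^r$, so $\varsigma_2(c)\in s_1\langle s_0,\zeta\rangle$ by (F4). Its permutation therefore sends $2$ to $1$. The permutation of $\varsigma_3(c_{23})$ is supported in $\{0,2,3\}$, so that of $\varsigma_3(c_{23}c_{12})$ also sends $2$ to $1$. But the permutation of $\varsigma_3(c_{13}x_1^l)$ is supported in $\{0,1,3\}$. This is a contradiction, so $\varsigma_1(x)=1$.

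\smallskip\noindent\emph{The image of $z$.}
Put $Z=\varsigma_2(z)$. The normal closure of $x_1$ in $\F_2$ is invariant under $\sigma_1$, which acts on the infinite cyclic quotient by $\pm1$. As $\varsigma_2$ factors through this quotient, $Z$ commutes with $s_1^2$. By (F4), $Z=s_1^p\zeta^q$ for some integers $p$ and $q$. The three braids $Z_{ij}=\varsigma_3(z_{ij})$ have exponent sum $p+6q$, so \eqref{eq:cocycle} gives $p+6q=0$. Hence $Z$ is pure, and so is every element of $\varsigma_3(\F_3)$. The linking number of the strands $0$ and $2$ thus defines a morphism $\F_3\to\Z$. It takes the values $q$, $0$ and $q$ on $z_{12}$, $z_{13}$ and $z_{23}$. By \eqref{eq:cocycle}, $q=-q$. So $Z=1$, and by naturality $\varsigma_n$ kills a basis of $\F_n$.
\end{proof}

\begin{prop}\label{prop:typeIII}
For a family of type III, all the $\varsigma_n$ are trivial.
\end{prop}

\begin{proof}
Let $g\in\F_n$, $b=\varsigma_n(g)$, $S=[n]$ and $S'=[2n]\setminus[n]$. The elements $g_S$ and $g_{S'}$ lie in the same $\B_{2n}$-orbit, so they are equal, and $b_S=b_{S'}$. The permutation of this braid is supported both in $\{0\}\cup S$ and in $\{0\}\cup S'$, so $b$ is pure. Deleting the strands in $S'$ is a morphism of pure braid groups. It sends $b_S$ to $b$. It sends $b_{S'}$ to a conjugate of the braid obtained from $b_S$ by deleting the strands in $S$, which is trivial. Hence $b=1$.
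\end{proof}

Propositions \ref{prop:typeI}, \ref{prop:typeII} and \ref{prop:typeIII} together prove Theorem B:

\begin{thm}\label{thm:B}
A coherent family is isomorphic to a reliable one if and only if $\nu\neq0$. A coherent family for which some $\varsigma_n$ is non-trivial is isomorphic to exactly one of the two reliable families \eqref{eq:two}.\qed
\end{thm}

\section{Exact degrees for all coherent families}\label{sec:degrees}

We can now compute the effect of an arbitrary Long-Moody functor on an arbitrary object of $\Fct{\Ub}$.

\subsection{The degree formulas}

\begin{notation}
Let $F$ be an object of $\Fct{\Ub}$ and $e=\deg\tau_2F$. When $e\in\N$, consider the submodules $G^i=\partial_{i+1}F(e+2)$ of $F(e+3)$, for $1\le i\le e+2$. Let $\Omega$ be the module of linear relations between them, that is the kernel of the sum map $\bigoplus_iG^i\to F(e+3)$. Let $\Omega_l\subseteq\Omega$ consist of the relations whose $l$-th term is zero.
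\end{notation}

\begin{thm}\label{thm:C}
Let $\LM$ be associated with a coherent family, let $F$ be an object of $\Fct{\Ub}$, and let $e=\deg\tau_2F$.
\begin{enumerate}
\item In type I, $\deg\LM(F)=e+1$, and $\LM(F)$ is very strong polynomial if and only if $\tau_2F$ is.
\item In type II, $\deg\LM(F)=e$ if $e=\pm\infty$. If $e\in\N$, then
\[
\deg\LM(F)=\begin{cases}e+1&\textrm{if }\Omega=\Omega_1+\cdots+\Omega_{e+2},\\ e+2&\textrm{otherwise.}\end{cases}
\]
The functor $\LM(F)$ is very strong polynomial if and only if $\T\otimes\tau_1F$ is.
\item In type III, $\deg\LM(F)=\sup\{n\ge1\mid F(n+1)\ne0\}$, and $\LM(F)$ is very strong polynomial if and only if it is zero.
\end{enumerate}
\end{thm}

\begin{proof}
In type I, there is a basis consisting of one element of $\F_1$, so Theorem \ref{thm:A} applies with $j_0=k=1$. In the other two types, $\varsigma$ is trivial and we use \eqref{eq:trivial}. Put $G=\tau F$.

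\smallskip\noindent\emph{Type II.}
By Proposition \ref{prop:typeII}, we have an isomorphism and an exact sequence of $\OI$-modules
\begin{equation}\label{eq:II}
\LM(F)\cong(\T\otimes G)\oplus(R\otimes G),\qquad 0\to R\otimes G\to P_1\otimes G\to\T\otimes G\to0 .
\end{equation}
By Proposition \ref{prop:tensor} and Lemma \ref{lem:commute}, $\deg(P_1\otimes G)=e+1$ and $\deg(P_2\otimes G)\le e+2$. Lemma \ref{lem:OI} then gives
\[
\deg(\T\otimes G)\le e+1,\qquad\deg(R\otimes G)\le e+2,\qquad\deg\LM(F)\ge e+1 .
\]
This settles the cases $e=\pm\infty$. Let $e\in\N$ and $n=e+2$. The degree of $\LM(F)$ is $n$ if $\delta^n(R\otimes G)(0)\ne0$, and $n-1$ otherwise. Put $P^i=\partial_iP_1(n-1)$ and $R^i=\partial_iR(n-1)$. The sum maps form a commutative diagram with exact rows:
\[
\begin{array}{ccccccccc}
0&\to&\bigoplus_iR^i\otimes G^i&\to&\bigoplus_iP^i\otimes G^i&\to&\bigoplus_iG^i&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
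0&\to&R(n)\otimes G(n)&\to&P_1(n)\otimes G(n)&\to&G(n)&\to&0 .
\end{array}
\]
The left vertical map has cokernel $\delta^n(R\otimes G)(0)$. The middle one is onto, since $\deg(P_1\otimes G)<n$. As $P^i$ is spanned by the $\mathbf e_l$ with $l\ne i$, the middle map is the direct sum over $l$ of the maps $\bigoplus_{i\ne l}G^i\to G(n)$, so its kernel is $\bigoplus_l\Omega_l$. The snake lemma gives
\[
\delta^n(R\otimes G)(0)\cong\Omega/(\Omega_1+\cdots+\Omega_n),
\]
which proves the formula.

If $\LM(F)$ is very strong polynomial, then so is its summand $\T\otimes G$. Conversely, suppose that $\T\otimes G$ is very strong polynomial. Then so is $P_1\otimes G=P_1\otimes(\T\otimes G)$, by Lemma \ref{lem:commute} and Proposition \ref{prop:tensor}. By \eqref{eq:II} and Lemma \ref{lem:OI}, so are $R\otimes G$ and $\LM(F)$.

\smallskip\noindent\emph{Type III.}
For $n\geq1$, all the maps $\partial_i:H_1(\F_{n-1};\K)\to H_1(\F_n;\K)$ coincide, and their cokernel is $\K$. So the quotient $\delta^n\LM(F)(0)$ of $G(n)^{\oplus n}$ maps onto $G(n)$. It is therefore non-zero exactly when $F(n+1)$ is. Since $\LM(F)(0)=0$, Lemma \ref{lem:OI} gives the degree. If this degree is not $+\infty$, then $\LM(F)(n)=0$ for large $n$, and $\kappa\LM(F)=0$ forces $\LM(F)=0$.
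\end{proof}

For very strong polynomial functors, the result takes the following form.

\begin{cor}\label{cor:very}
Let $F$ be very strong polynomial of degree $d\in\N$.
\begin{enumerate}
\item In type I, $\LM(F)$ is very strong polynomial of degree $d+1$.
\item In type II, $\LM(F)$ is strong polynomial of degree $\max(2,d+1)$. It is very strong polynomial if and only if $F(1)=0$.
\item In type III, $\LM(F)$ is not strong polynomial.
\end{enumerate}
In particular, the conclusion of \cite[Theorem B]{S1} holds for a coherent family if and only if $\nu\neq0$.
\end{cor}

\begin{proof}
All the translates of $F$ are very strong polynomial of degree $d$, and $F(n)\neq0$ for large $n$. This settles types I and III, and shows that $e=d$.

In type II, put $G=\tau F$. It is a quotient of a direct sum of modules $P_j$ with $j\le d$. We have $\deg(R\otimes P_0)\le2$. For $j\ge1$, the module $R\otimes P_j$ is the kernel of the epimorphism $P_1\otimes P_j\to\T\otimes P_j=P_j$, which splits since $P_j$ is projective. As $P_1\otimes P_j$ is generated by its values at $j$ and $j+1$, we get $\deg(R\otimes P_j)\le j+1$. So $d+1\le\deg\LM(F)\le\max(2,d+1)$. If $d=0$, then $R\otimes G$ vanishes at $0$ and $1$ but not at $2$, so the degree is $2$.

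If $F(1)=0$, then $\T\otimes G=G$ is very strong polynomial. Otherwise, $Q=G/(\T\otimes G)$ is non-zero and concentrated at $0$, so $\kappa Q=Q$. The six-term sequence embeds $Q$ in $\delta(\T\otimes G)$, and hence $\kappa\delta(\T\otimes G)\ne0$.
\end{proof}

\subsection{Sharpness}

\begin{example}
In type II, both values of the degree occur for every $e\in\N$. If $F$ is non-zero and concentrated at the object $e+2$, then $\deg\tau_2F=e$ and $\Omega=0$, so $\deg\LM(F)=e+1$.

For the other value, let $\Lambda$ be the ring obtained from $\K[y_1,\ldots,y_{e+3}]$ by inverting the differences $y_i-y_j$ for $i\neq j$. The group $\B_{e+3}$ acts on it by permuting the variables, and $\B_{e+2}$ acts through $id_1\natural-$. Define $F(e+2)=\Lambda$, $F(e+3)=\Lambda^{e+1}$ and $F(n)=0$ otherwise, with $\partial_1(f)=f\cdot(1,y_1,\ldots,y_1^e)$. The image of $\partial_i$ is $\Lambda\cdot(1,y_i,\ldots,y_i^e)$. By the Vandermonde determinant, $F(e+3)$ is the direct sum of any $e+1$ of these images. Hence $\deg\tau_2F=e$, all the $\Omega_l$ vanish, and $\Omega\ne0$. So $\deg\LM(F)=e+2$.
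\end{example}

\begin{example}\label{ex:nonsplit}
Theorem \ref{thm:A} fails if the maps $\A(n)\to\A(n+1)$ are only assumed to be injective. Take $\K=\Q$ and the family \eqref{eq:two} with $h=2$. Replace $\F_1$ by its subgroup $\langle g_1^2\rangle$, keep the other groups, and let $\LM'$ be the Long-Moody functor of this subsystem. The rational homology is unchanged, so $\LM'(\Q)$ is very strong polynomial of degree $1$.

Let $F(n)=\Q^n$ be the functor of permutation representations. Its underlying $\OI$-module is $P_1$, so it is very strong polynomial. Choose $v\ne0$ in $F(2)$ with $s_0v=-v$. The element $(g_1^2-1)\otimes v$ of $\LM'(F)(1)$ is non-zero. The map $\partial_1:\LM'(F)(1)\to\LM'(F)(2)=\LM(F)(2)$ factors through $\LM(F)(1)$, where this element becomes $(g_1-1)\otimes(1+s_0)v=0$. Hence $\kappa\LM'(F)\ne0$, and $\LM'(F)$ is not very strong polynomial.
\end{example}

\end{document}
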